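\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\gtn}{\mathfrak{n}}
\newcommand{\Fvar}{\calF_{\mathrm{BVar}}}
\newcommand{\Fch}{\calF_{\mathrm{ch}}}
\newcommand{\Fsnc}{\calF_{\mathrm{snc}}}
\newcommand{\longto}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Desingularization with boundaries by flat descent]{Functorial desingularization over $\bfQ$ with boundaries: a proof by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
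We give a short proof of Temkin's theorem that noetherian quasi-excellent $\bfQ$-schemes with ordered boundaries can be desingularized by blowing up regular centers, functorially for regular morphisms. The embedded version follows. The only resolution theorems used are the classical ones for varieties over $\bfQ$. We algebraize a scheme together with its boundary after multiplying it by a torus, and Popescu's theorem allows us to bring the resolution back by ordinary flat descent.
\end{abstract}

\maketitle

\section{Introduction}
Varieties of characteristic zero are desingularized by differentiating their equations. A quasi-excellent (qe) scheme may have no useful derivations, and it need not embed into a regular scheme even locally. Temkin showed in \cite{Tem12} and \cite{Tem18} that functorial desingularization nevertheless passes from varieties to all noetherian qe schemes over $\bfQ$. The first paper treats schemes alone, and the second builds on it to treat schemes with boundaries.

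The purpose of this paper is to prove the main theorem of \cite{Tem18} by a much shorter reduction to varieties. No result of either paper is assumed. In particular, the non-embedded theorem of \cite{Tem12} is reproved along the way.

\subsection{Main results}

\subsubsection{Schemes with boundaries}
A {\em $B$-scheme} $(X,B)$ is a noetherian $\bfQ$-scheme $X$ with a finite ordered family $B$ of locally principal closed subschemes. It is {\em semi-regular} at $x$ if $X$ is regular at $x$ and the members of $B$ whose equations are non-zero in $\calO_{X,x}$ have simple normal crossings there. These notions and the complete transform $f^\circ(B)$ are spelled out in \S\ref{bsec}. The following is \cite[Theorem~1.1.6]{Tem18}.

\begin{theor}\label{mainth}
One can assign to every qe $B$-scheme $(X,B)$ a blow up sequence $f=\calF(X,B)\colon X'\longto X$ so that

(i) the $B$-scheme $(X',f^\circ(B))$ is semi-regular,

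(ii) the centers of $f$ are regular and have no points over the semi-regular locus of $(X,B)$,

(iii) if $g\colon Y\to X$ is a regular morphism with $Y$ noetherian and qe, then $\calF(Y,g^*B)$ is the pullback of $\calF(X,B)$ with its empty blow ups removed.
\end{theor}

The scheme $X$ may be non-reduced or of infinite dimension, and the members of $B$ need not be divisors. When $X$ is regular and they are divisors, one recovers \cite[Theorem~1.1.3]{Tem18}.

\subsubsection{The embedded case}
We also deduce \cite[Theorem~1.1.9]{Tem18}.

\begin{theor}\label{embth}
Let $X$ be a regular noetherian qe $\bfQ$-scheme, $E$ an snc boundary on $X$, and $Z$ a closed subscheme. Let $T$ be the locus where $(Z,E|_Z)$ is not semi-regular. There is a blow up sequence $f\colon X'\longto X$ with regular centers lying over $T$ such that $X'$ is regular, $E'=f^\circ(E)$ is snc, and $(Z',E'|_{Z'})$ is semi-regular, where $Z'$ is the strict transform of $Z$. The sequence is functorial for regular morphisms in the sense of Theorem~\ref{mainth}(iii).
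\end{theor}

\subsection{Overview}

\subsubsection{The method}
We keep the general plan of \cite{Tem08,Tem12,Tem18}. One localizes until the singular locus lies in a Cartier divisor which is a variety, completes along that divisor, and algebraizes by Elkik's theorem. In the original proof this plan requires three technical arguments, and we replace all three.

(a) {\em Independence of the algebraization.} This is the core of \cite{Tem12}. It is proved in \cite[\S\S3.2--3.3]{Tem12} by recovering the whole resolution from a thick infinitesimal neighborhood of the divisor, and that argument is used again in \cite[\S3.2]{Tem18}. We observe instead that two ind-smooth morphisms to varieties factor through a single variety smooth over both (Lemma~\ref{complem}). The proof consists of two exact sequences. The source need not be noetherian, so the lemma applies to $\widehat R\otimes_R\widehat R$ and supplies a descent datum. Existence, uniqueness and functoriality of the descended resolution then follow together.

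(b) {\em The boundary.} In \cite{Tem18} only boundaries supported on the divisor are algebraized; see \cite[Remark~1.2.2]{Tem18}. The rest of the boundary has to be moved off the singular locus by a further induction and a computation with blow ups \cite[\S3.3]{Tem18}. We multiply the equations $f_i$ of the boundary by new invertible variables $u_i$, and apply Elkik's theorem over the affine space with coordinates $u_if_i$. This algebraizes the entire boundary on a regular cover (Theorem~\ref{smallth}), and by (a) a cover is enough.

(c) {\em Localization.} In \cite[\S3.4]{Tem18} one inducts on codimension and repairs singular centers by inserting blow ups into a sequence that has already been built. We resolve each center before blowing it up, so blow ups are only ever appended (\S\ref{gensec}).

Apart from standard commutative algebra, the inputs are resolution and principalization for $\bfQ$-varieties, Elkik's theorem, and Popescu's theorem. They are stated where they are used. Popescu's theorem is the one substantial addition to the inputs of \cite{Tem18}. As there, the centers are not claimed to have normal crossings with the intermediate boundaries.

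\subsubsection{Related work}
Localization goes back to Hironaka \cite{Hir}, and the idea of resolving the closures of local centers is taken from \cite[\S4]{Tem12}. Boundaries and their transforms come from \cite{CJS} and \cite{Tem18}, and our treatment of varieties in \S\ref{varsec} is a variant of \cite[\S3.1]{Tem18}.

The closest precedent for (a) is \cite[\S7]{BMT}. There an algorithm for $\bfQ$-varieties is extended by approximation to a class of schemes containing their henselizations, and Popescu's theorem is discussed. A comparison of two pullbacks is also proved, for a particular algorithm and by passing to complete local rings, in \cite[Proposition~8.2.6]{ATW}. The torus in (b) comes from the familiar description of a boundary as a morphism to $[\mathbf{A}^n/\mathbf{G}_m^n]$, cf.\ \cite{Ols}. Algebraization with one rig-smooth subvariety is due to Trushin \cite{Tru}.

A different approach to qe schemes uses weighted blow ups \cite{McQ,Tem25}. W{\l}odarczyk \cite{Wlo} recently obtained in this way functorial snc principalization and functorial resolution of reduced schemes with Cartier boundaries. On schemes, his resolution is a projective morphism built from normalization, weighted blow ups and destackification. It is not given as a sequence of blow ups along regular centers, which Theorem~\ref{mainth} requires.

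\subsubsection{Conventions}
Schemes are over $\bfQ$, and they are noetherian except for some auxiliary schemes in \S\ref{chartsec}. A {\em $\bfQ$-variety} is a separated scheme of finite type over $\bfQ$. Closed subsets carry the reduced structure, and a {\em divisor} is an effective Cartier divisor.

The centers are part of the datum of a blow up sequence $X'\longto X$. Empty blow ups are always discarded, in particular after a pullback. A sequence is {\em $T$-supported} if its centers lie over $T\subseteq X$.

We freely use the following facts. Blow ups commute with flat base change. Regular morphisms are stable under composition and base change of finite type, and the source of a regular morphism is regular (resp.\ reduced) at a point if and only if the target is so at its image. Quasi-excellence passes to localizations and schemes of finite type. The homomorphism from a qe ring to its completion along any ideal is regular \cite[Tag 0AH2]{Stacks}.

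\section{Boundaries and blow up sequences}\label{bsec}

\subsection{$B$-schemes}

\subsubsection{Boundaries}
A {\em boundary} on $X$ is a tuple $B=(B_1,\dots,B_n)$ of locally principal closed subschemes, called its {\em components}. Empty components may be inserted or removed at will. Boundaries are pulled back componentwise. A morphism $g\colon Y\to X$ between $B$-schemes is {\em strict} if the boundary of $Y$ is the pullback of that of $X$. A {\em $B$-variety} is a $\bfQ$-variety with a boundary.

\subsubsection{The singular locus}
We call $B$ {\em snc at $x$} if $\calO_{X,x}$ is regular and the equations of the components through $x$ form part of a regular system of parameters. The points where this fails form the set $\Sing(X,B)$, and we write $\Sing(X)=\Sing(X,\emptyset)$. The $B$-scheme is {\em semi-regular at $x$} if $B$ becomes snc at $x$ once the components with zero equation in $\calO_{X,x}$ are removed.

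\begin{lem}\label{singlem}
(i) Formation of $\Sing(X,B)$ commutes with strict regular morphisms. If $X$ is qe then this set is closed.

(ii) Let $X$ be regular, $D$ a divisor and $x\in D$. Then $(D,B_1,\dots,B_n)$ is snc at $x$ if and only if $B|_D$ is snc at $x$.
\end{lem}
\begin{proof}
(i) Working locally, write $B_i=V(f_i)$, and let $\widetilde X\to X$ be the finite flat cover given by $y_i^2=f_i$ for all $i$. It suffices to show that $\widetilde X$ is regular at a point over $x$ exactly when $B$ is snc at $x$. Extracting the root of a unit is \'etale, so we may assume that all $f_i$ lie in $\gtm_x$. Let $\rho$ be the dimension of their span in $\gtm_x/\gtm_x^2$. The local ring of $\widetilde X$ over $x$ has dimension $\dim\calO_{X,x}$ and embedding dimension $\dim(\gtm_x/\gtm_x^2)+n-\rho$. These agree if and only if $\calO_{X,x}$ is regular and $\rho=n$.

(ii) This holds because $D$ is regular at $x$ if and only if its equation is not in $\gtm_x^2$.
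\end{proof}

\subsection{Operations with blow up sequences}

\subsubsection{Transforms}
Let $f$ be the blow up of $X$ along $C$. The {\em principal transform} $f^\rhd(B_i)$ is obtained from $f^*B_i$ by subtracting the divisor $f^*C_0$ once for each connected component $C_0$ of $C$ which is a subscheme of $B_i$. The {\em complete transform} is
$$f^\circ(B)=(f^\rhd(B_1),\dots,f^\rhd(B_n),f^*C).$$
For a sequence both transforms are iterated.

\subsubsection{Pushforward}
If $C\subseteq W\subseteq X$ are closed subschemes, then the blow up of $W$ along $C$ is the strict transform of $W$ in the blow up of $X$ along $C$. Hence a blow up sequence $W'\longto W$ determines a sequence $X'\longto X$ with the same centers, called its {\em pushforward}, and $W'$ is the strict transform of $W$.

\begin{lem}\label{translem}
(i) Principal and complete transforms under a sequence with regular centers commute with regular base change.

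(ii) Principal and complete transforms of $B$ under the pushforward of $h\colon W'\longto W$ restrict on $W'$ to those of $B|_W$ under $h$.
\end{lem}
\begin{proof}
Consider one blow up. In both cases the exceptional divisor pulls back to the exceptional divisor, so we need only compare the conditions $C_0\subseteq B_i$. In (ii) they agree because $C_0\subseteq W$. In (i) the connected components of the center and of its preimage are integral, so the conditions can be tested at generic points, and a flat morphism takes generic points to generic points.
\end{proof}

\subsubsection{Blowing up a closed subset through regular centers}
Let $W\subseteq X$ be a closed subset, and let $h\colon W'\longto W$ be a $\Sing(W)$-supported sequence with regular centers and regular source. We denote by $\beta(W,h)$ the pushforward of $h$ followed by the blow up along $W'$. This sequence is $W$-supported and has regular centers, and its formation from $(W,h)$ commutes with regular base change.

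\begin{lem}\label{betalem}
(i) The preimage of $W$ under $\beta(W,h)$ is the support of a divisor.

(ii) If $g\colon Y\to X$ is a regular morphism and the scheme $g^{-1}(W)$ is regular, then $g^*\beta(W,h)$ is the blow up along $g^{-1}(W)$.
\end{lem}
\begin{proof}
(i) The final strict transform of $W$ is empty, so the preimage of $W$ is the union of the preimages of the exceptional divisors. The pullback of a divisor under a blow up is a divisor.

(ii) The image of $g$ misses $\Sing(W)$. Outside of this set only the last center is non-empty, and it equals $W$.
\end{proof}

\subsection{Resolutions}
A {\em resolution} of $(X,B)$ is a $\Sing(X,B)$-supported blow up sequence $f$ with regular centers such that $f^\circ(B)$ is snc everywhere. By Lemmas~\ref{singlem}(i) and \ref{translem}(i), resolutions pull back to resolutions under strict regular morphisms, and being a resolution can be checked after a surjective regular base change. A {\em resolution functor} on a class of $B$-schemes assigns a resolution to each member, compatibly with all strict regular morphisms between members. We work with resolutions until \S\ref{proofsec}, where semi-regularity reappears.

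\section{Construction of the resolution functors}

\subsection{$B$-varieties}\label{varsec}
We need the following functorial forms of Hironaka's theorems. See \cite[Theorems~1.1 and 1.3]{BM}, and \cite[Theorems~6.1 and 1.3]{BMT} for smooth morphisms of non-constant relative dimension. Part (ii) is the resolution of the marked ideal $(X,X,E,\mathcal{I}_Z,1)$.

\begin{theor}\label{classth}
The following sequences can be chosen compatibly with all smooth morphisms.

(i) For a reduced $\bfQ$-variety $X$, a $\Sing(X)$-supported sequence $\calR(X)$ with regular centers and regular source.

(ii) For a smooth $\bfQ$-variety $X$ with an snc boundary $E$ and a nowhere dense closed subscheme $Z$, a $Z$-supported sequence $\calP(X,E,Z)$ with regular centers and the following properties. The strict transforms of the components of $E$ and the strict transforms $E_1,\dots,E_r$ of the exceptional divisors together form an snc boundary, and the preimage of $Z$ has support $E_1\cup\dots\cup E_r$.
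\end{theor}

\begin{theor}\label{varth}
There is a resolution functor $\Fvar$ on $B$-varieties.
\end{theor}
\begin{proof}
We induct on the number $n$ of components of $B$. Set $T=\Sing(X,B)$. All centers will be regular and lie over $T$. At each moment, $D_i$ denotes the closure of $B_i\setminus T$ in the current scheme.

Step 0. {\it Making the scheme regular.} Apply $\beta(T,\calR(T))$. The preimage of $T$ becomes the support of a divisor with regular complement, so the scheme becomes reduced. Now apply $\calR$. From here on the scheme is regular and the preimage of $T$ is nowhere dense. Hence the $D_i$ and all components of the complete transform of $B$ are divisors.

Step 1. {\it Making $(D_1,\dots,D_n)$ snc.} For $l=1,\dots,n$ in turn we arrange that
\begin{equation*}
(D_l,\dots,D_n)\text{ is snc at every point of }D_l.\tag{$*_l$}
\end{equation*}
This suffices: at a point of $\bigcup D_i$, use the least $l$ such that $D_l$ contains it.

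Put $C=(D_{l+1},\dots,D_n)$ and apply the pushforward $f$ of $\Fvar(D_l,C|_{D_l})$, which exists by induction. By Lemma~\ref{singlem}(ii), $f$ is supported on the closed set of points of $D_l$ where $(D_l,\dots,D_n)$ is not snc. This set lies over $T$. For $j<l$ it misses $D_j$ by $(*_j)$, so $(*_j)$ persists. The new $D_l$ is the strict transform of the old one. By Lemmas~\ref{translem}(ii) and \ref{singlem}(ii), it forms together with $f^\rhd(C)$ a boundary which is snc along $D_l$. For $j>l$ the new $D_j$ is a subdivisor of the corresponding component of $f^\rhd(C)$. Near a point of $D_l$ it is therefore empty or equal to that component, and $(*_l)$ follows.

Step 2. {\it Making the support of the boundary snc.} Apply $\calP$ to the boundary $(D_1,\dots,D_n)$ and the preimage of $T$. We get an snc boundary $(D_1,\dots,D_n,E_1,\dots,E_r)$ such that $\bigcup E_j$ is the preimage of $T$. Up to adding divisors supported on $\bigcup E_j$, the first $n$ components of the complete transform $B'$ of $B$ are $D_1,\dots,D_n$, and the others are zero.

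Step 3. {\it Removing multiplicities.} For a connected component $H$ of some $E_j$, let $\mu(H)$ be its largest multiplicity in a component of $B'$. Let $E_{j,m}$ be the union of the connected components $H$ of $E_j$ with $\mu(H)\ge m$. Blow up the divisors $E_{j,m}$ with $m\ge1$ in the lexicographic order of $(j,m)$. The scheme does not change. Each of the $\mu(H)$ blow ups whose center contains $H$ subtracts $H$ from all boundary components containing it, and then appends the center. So in the end $H$ occurs only in the last of these centers. The resulting boundary consists of $D_1,\dots,D_n$ and, for each $j$, pairwise disjoint unions of connected components of $E_j$. It is snc.

Strict smooth morphisms respect $T$, the closures $D_i$ and the multiplicities, and an empty $D_i$ has no effect on any step. So functoriality follows from that of $\calR$ and $\calP$ and the induction assumption.
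\end{proof}

\begin{rem}
Steps 0--2 follow \cite[\S3.1]{Tem18}. Step 3 is included because the principal transform is not additive: a center lying on two branches of $B_i$ removes only one copy of the exceptional divisor.
\end{rem}

\subsection{$B$-schemes with a chart}\label{chartsec}

\subsubsection{Ind-smooth morphisms}
A morphism $\Spec R\to\Spec A$ is {\em ind-smooth} if $R$ is a filtered colimit of smooth $A$-algebras. Such morphisms are flat, and they are stable under composition, base change and finite disjoint unions of the sources. Popescu's theorem (\cite{Pop}, \cite[Tag 07GC]{Stacks}) states that a regular morphism of affine noetherian schemes is ind-smooth.

\subsubsection{Andr\'e--Quillen homology}
Given homomorphisms $A\to R\to K$ with $K$ a field, write $H_i(R/A)=H_i(L_{R/A}\otimes^{\mathbf L}_RK)$, where $L$ is the cotangent complex. We use three basic properties \cite{And}.

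(1) Homomorphisms $A\to S\to R$ give an exact sequence
$$H_2(R/A)\to H_2(R/S)\to H_1(S/A)\to H_1(R/A).$$

(2) If $R$ is ind-smooth over $A$ then $H_i(R/A)=0$ for $i>0$.

(3) If $S$ is of finite type over a noetherian ring $A$ and $H_1(S/A)=0$, then $S$ is smooth over $A$ at the kernel of $S\to K$. This is the Jacobian criterion.

\begin{lem}\label{complem}
Let $(V_1,C_1)$ and $(V_2,C_2)$ be affine $B$-varieties, and let $U$ be an affine scheme, possibly not noetherian. If $q_j\colon U\to V_j$ are ind-smooth morphisms with $q_1^*C_1=q_2^*C_2$, then $q_1^*\Fvar(V_1,C_1)=q_2^*\Fvar(V_2,C_2)$.
\end{lem}
\begin{proof}
Let $V_j=\Spec A_j$ and $U=\Spec R$, and write $R$ as a filtered colimit of smooth $A_1$-algebras. Since $A_2$ is finitely presented over $\bfQ$, the map $A_2\to R$ factors through one of them, say $S$. Passing to a later term, we may assume that $C_1$ and $C_2$ have the same pullback to $\Spec S$, since this amounts to finitely many equalities of finitely generated ideals.

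Take for $K$ the residue field of any point of $U$. In the exact sequence
$$H_2(R/A_1)\to H_2(R/S)\to H_1(S/A_1)$$
the outer terms vanish, so $H_2(R/S)=0$. Then the outer terms of
$$H_2(R/S)\to H_1(S/A_2)\to H_1(R/A_2)$$
vanish as well, so $H_1(S/A_2)=0$. Thus $U$ maps into the open subscheme $V\subseteq\Spec S$ where $S$ is smooth over $A_2$.

Now $V$ is a $B$-variety with strict smooth morphisms to both $V_j$, so $\Fvar(V)$ is the pullback of both $\Fvar(V_j,C_j)$. By transitivity of fibered products, each of the two sequences in the lemma is obtained by applying $\times_VU$ to the schemes and centers of $\Fvar(V)$. (This does not require $U\to V$ to be flat.) Hence they are equal.
\end{proof}

\subsubsection{Charts}
A {\em chart} of a qe $B$-scheme $(X,B)$ is a diagram of strict regular morphisms
$$X\stackrel{p}{\longleftarrow}Y\stackrel{q}{\longrightarrow}V,$$
where $Y$ is an affine noetherian $B$-scheme, $V$ is an affine $B$-variety, and $p(Y)$ contains $\Sing(X,B)$.

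\begin{theor}\label{chartth}
There is a resolution functor $\Fch$ on the qe $B$-schemes that admit a chart.
\end{theor}
\begin{proof}
A chart carries the resolution $\sigma_Y=q^*\Fvar(V)$ of $Y$. Let $g\colon X'\to X$ be a strict regular morphism, and let $X'\leftarrow Y'\to V'$ be a chart of $X'$. We claim that
\begin{equation}\label{desceq}
\sigma_Y\text{ and }\sigma_{Y'}\text{ have the same pullback to }Y\times_XY'.
\end{equation}
Cover $Y\times_XY'$ by finitely many schemes $U_1\times_{U_0}U_2$, where $U_0\subseteq X$, $U_1\subseteq Y$ and $U_2\subseteq Y'$ are affine opens, and let $U$ be their disjoint union. By Popescu's theorem, $U_1$ is ind-smooth over $U_0$ and $V$, and $U_2$ is ind-smooth over $U_0$ and $V'$. So $U$ is ind-smooth over both $V$ and $V'$, and both induced boundaries on $U$ are the pullback of $B$. By Lemma~\ref{complem} the two sequences agree on $U$. Since $U\to Y\times_XY'$ is faithfully flat, \eqref{desceq} follows.

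First take $X'=X$ with the same chart, and set $T=\Sing(X,B)$. Extend $\sigma_Y$ by empty centers to the fpqc cover $\widetilde Y=Y\sqcup(X\setminus T)$ of $X$. Its two pullbacks to $\widetilde Y\times_X\widetilde Y$ agree: on $Y\times_XY$ this is \eqref{desceq}, and the other pieces lie over $X\setminus T$, where all centers are empty. The projections are surjective, so no center becomes empty and the pullbacks agree term by term. Applying flat descent of closed subschemes to one center after another, we descend $\sigma_Y$ to a sequence $\sigma$ on $X$. It is a resolution because $\widetilde Y\to X$ is regular and surjective.

Now let $g$ be arbitrary, and let $\sigma'$ be descended from $\sigma_{Y'}$. By \eqref{desceq}, $g^*\sigma$ and $\sigma'$ agree on $Y\times_XY'$. This scheme is flat over $X'$, and its image contains the set $g^{-1}(T)$ on which both sequences are supported. Hence $g^*\sigma=\sigma'$. For $g=\mathrm{id}$ this shows that $\Fch(X,B):=\sigma$ does not depend on the chart, and in general it shows that $\Fch$ is functorial.
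\end{proof}

\subsection{Charts for $B$-schemes with small singular locus}
We use Elkik's algebraization theorem \cite[Th\'eor\`eme~7]{Elk} in the following form; see also \cite[Theorem~1.2]{GZ}. (Elkik assumes that $(A,tA)$ is henselian. One applies her statement to the henselization and descends to an \'etale neighborhood of $V(t)$, which does not change completions.)

\begin{theor}[Elkik]\label{elkth}
Let $A$ be a noetherian ring, $t\in A$, and let $J$ be an ideal in the $t$-adic completion $P$ of $A[z_1,\dots,z_N]$. Assume that at each maximal ideal $\gtm$ of $P[1/t]$ containing $J$, the ideal $J$ is locally generated by elements whose gradients with respect to $z$ are linearly independent modulo $\gtm$. Then $P/J$ is $A$-isomorphic to the $t$-adic completion of a finitely generated $A$-algebra.
\end{theor}

\begin{theor}\label{smallth}
Let $(X,B)$ be a qe $B$-scheme. Assume that $\Sing(X,B)$ lies in a divisor $Z$ whose reduction is a disjoint union of schemes of finite type over fields. Then $(X,B)$ admits a chart.
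\end{theor}
\begin{proof}
If finitely many open subschemes cover $Z$, then the disjoint union of their charts is a chart of $X$. So we may assume that $X=\Spec R$, $Z=V(t)$, $B_i=V(f_i)$, and $R/\sqrt{tR}$ is finitely generated over a field $k$.

Step 1. {\it The cover.} Let $C$ be the $t$-adic completion of $R[u_1^{\pm1},\dots,u_n^{\pm1}]$ and put $Y=\Spec C$. The morphism $Y\to X$ is regular and its image contains $Z$.

Let $\widehat R$ be the $t$-adic completion of $R$. Since $k$ is formally smooth over $\bfQ$, it lifts to $\widehat R$. Then $R/tR$ is finitely generated over $k$, and so $\widehat R=k[x][[t]]/J_0$ for a tuple of variables $x=(x_1,\dots,x_m)$. Lift each $f_i$ to $F_i\in k[x][[t]]$. Make $C$ an algebra over
$$A=k[t,s_1,\dots,s_n]\qquad\text{by}\qquad s_i\mapsto u_if_i.$$
Then $C=P/J$, where $P$ is the $t$-adic completion of $A[x,u,v]$ and
$$J=(J_0,\ u_iv_i-1,\ u_iF_i-s_i)_{1\le i\le n}.$$

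Step 2. {\it The hypothesis of Theorem~\ref{elkth} holds with $z=(x,u,v)$.} The rings $P[1/t]$ and $Q=k[x][[t]][1/t]$ are Tate algebras over $K=k((t))$. Let $\gtm\supseteq J$ be a maximal ideal of $P[1/t]$. Its residue field is finite over $K$, so $\gtn=\gtm\cap Q$ is maximal. The ring $Q_\gtn$ is regular of dimension $m$, and $\gtn$ is generated by a maximal ideal of $K[x]$ with the same residue field \cite[\S7.1.1]{BGR}. That field is separable over $K$, so the gradient with respect to $x$ is an isomorphism $\gtn/\gtn^2\to(Q/\gtn)^m$.

The ideal $\gtn$ defines a point of $\Spec\widehat R$ lying over $X\setminus Z$. Since $R\to\widehat R$ is regular, the pullback of $B$ is snc at this point. Hence $J_0Q_\gtn$ has generators $h_1,\dots,h_c$ which, together with those $F_i$ that lie in $\gtn$, are linearly independent in $\gtn/\gtn^2$. Locally at $\gtm$, the ideal $J$ is generated by the elements
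$$h_a,\qquad u_iv_i-1,\qquad u_iF_i-s_i.$$
Consider a linear relation among their gradients modulo $\gtm$. Its $\partial/\partial v_i$ entry shows that $u_iv_i-1$ has coefficient zero. Its $\partial/\partial u_i$ entry then shows that $u_iF_i-s_i$ has coefficient zero unless $F_i\in\gtn$. As the $u_i$ are units, what remains is a relation among the $x$-gradients of the $h_a$ and of the $F_i\in\gtn$. So the relation is trivial.

Step 3. {\it The variety.} By Theorem~\ref{elkth}, $C$ is the completion of a finitely generated $A$-algebra $D$, and so $D\to C$ is regular. Write $D=D_0\otimes_\Lambda k$, where $\Lambda\subseteq k$ is a finitely generated $\bfQ$-algebra and $D_0$ is a finitely generated $\Lambda[s_1,\dots,s_n]$-algebra. The map $\Lambda\to k$ is a localization followed by a separable field extension. Hence it is regular, and so is $D_0\to D$. Give $V=\Spec D_0$ the boundary defined by $s_1,\dots,s_n$. The morphism $Y\to V$ is regular, and it is strict because $s_i$ and $f_i$ differ by a unit in $C$.
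\end{proof}

\subsection{Arbitrary qe $B$-schemes}\label{gensec}
We will recurse on centers. Since $X$ may have infinite dimension, the following lemma replaces induction on dimension. For reduced schemes, write $W\prec X$ if $W$ is a non-empty nowhere dense closed subset of the source of a blow up sequence of $X$.

\begin{lem}\label{wflem}
There is no infinite chain $X_0\succ X_1\succ\cdots$.
\end{lem}
\begin{proof}
The images of the $X_i$ in $X_0$ are non-empty, closed and decreasing, so they have a common point $x$. The schemes $X_i\times_{X_0}\Spec\calO_{X_0,x}$ are non-empty, and the first has finite dimension. Their dimensions strictly decrease: a blow up does not raise the dimension \cite[5.6.5]{EGA}, and passing to a nowhere dense closed subset lowers it. This is impossible.
\end{proof}

\begin{theor}\label{genth}
There is a resolution functor $\Fsnc$ on all qe $B$-schemes.
\end{theor}
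\begin{proof}
The construction for $(X,B)$ will use the sequences
$$\beta(W):=\beta(W,\Fsnc(W,\emptyset))$$
for certain closed subsets $W$ of blow ups of $X$, all lying over $\Sing(X,B)$. If $X$ is reduced and $B=\emptyset$, then every non-empty such $W$ satisfies $W\prec X$. In that case the construction and the proof of functoriality proceed by induction along $\prec$, which Lemma~\ref{wflem} permits. Once that case is done, it covers the subsets $W$ needed for any $(X,B)$. So we may assume throughout that $\beta(W)$ is defined and commutes with regular morphisms.

We build the sequence in rounds, starting from $(X,B)$. Suppose that we have reached $X'\longto X$, with complete transform $B'$. Let $T\subseteq X$ be the image of $\Sing(X',B')$; it is closed by properness. If $T$ is empty, we stop. Otherwise put
$$S=\coprod_\eta\Spec\calO_{X,\eta},$$
where $\eta$ runs over the generic points of $T$. The morphism $S\to X$ is regular, and the preimage of $T$ consists of the closed points $\eta$ of $S$. A subscript $S$ will denote base change to $S$. A round consists of two steps.

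Step 1. {\it Resolving over $S$.} Append $\beta(\Sing(X',B'))$, and call the result $(X_0,B_0)$. By Lemma~\ref{betalem}(i), its singular locus is contained in a divisor $Z$ lying over $T$. The reduction of $Z_S$ is of finite type over $\coprod\Spec k(\eta)$. By Theorems~\ref{smallth} and \ref{chartth}, the resolution $\sigma=\Fch((X_0,B_0)_S)$ is defined. Its centers $C_0,\dots,C_{r-1}$ lie over the points $\eta$.

Step 2. {\it Extending $\sigma$ to $X$.} We construct sequences $X_{i+1}\longto X_i$ whose base changes to $S$ are the successive blow ups of $\sigma$. Given $X_i$, view $C_i$ as a union of closed subsets of the fibers $(X_i)_\eta$, and let $W_i$ be its closure in $X_i$. Then $W_i$ lies over $T$. No $\eta$ specializes to another, so $(W_i)_S=C_i$, which is regular. Append $\beta(W_i)\colon X_{i+1}\longto X_i$. By Lemma~\ref{betalem}(ii), its base change to $S$ is the blow up along $C_i$. The round ends with $X_r$.

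{\it Termination.} All centers of the round are regular and lie over $T$, and the boundary of $X_r$ is snc after base change to $S$. So the next $T$ is contained in the present one and contains none of its generic points. As $X$ is noetherian, the process stops. The first $T$ is $\Sing(X,B)$, so the sequence obtained is a resolution. We denote it by $\Fsnc(X,B)$.

{\it Functoriality.} Let $g\colon Y\to X$ be a strict regular morphism. Assume that before some round the sequence built for $Y$ is the pullback of the one built for $X$, and let $T_Y$, $S_Y$, $\sigma_Y$ be the data of this round for $Y$. Then $T_Y=g^{-1}(T)$. If $T_Y$ is empty, then the construction for $Y$ has ended and all further centers for $X$ have empty pullback, as required.

Otherwise, the sequence appended in Step 1 commutes with $g$. By flatness, $g$ takes generic points of $T_Y$ to generic points of $T$, and so it induces a regular morphism $S_Y\to S$. Thus $\sigma_Y$ is the pullback of $\sigma$ by Theorem~\ref{chartth}.

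To see that Step 2 commutes with $g$, it remains to check that $W_i\times_XY$ is the closure of the pullback of $C_i$ to $S_Y$. That pullback is the part of $W_i\times_XY$ over the generic points of $T_Y$. Let $w$ be a generic point of $W_i\times_XY$. By flatness it lies over a generic point of $W_i$, and hence over some $\eta$. So $w$ is a generic point of $(W_i)_\eta\times_{k(\eta)}Y_\eta$. This scheme is flat over $Y_\eta$, so $w$ lies over a generic point of $Y_\eta$, which is a generic point of $T_Y$.
\end{proof}

\subsection{Deduction of the main results}\label{proofsec}

\subsubsection{Theorem \ref{mainth}}
First apply $\Fsnc(X,\emptyset)\colon X_1\longto X$, and let $B'$ be the complete transform of $B$. Since $X_1$ is regular, each component $B'_i$ is the disjoint union of a divisor $D_i$ and a union $U_i$ of connected components of $X_1$. Put $D=(D_i)_i$ and apply $\Fsnc(X_1,D)$. Let $\calF(X,B)$ be the composite sequence.

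The principal transform of $U_i$ is its whole preimage. So near any point, the complete transform of $B$ differs from the snc complete transform of $D$ only in components with zero equation. This proves (i). If $(X,B)$ is semi-regular at $x$, then the first sequence is empty near $x$ and $D$ is snc at $x$. Hence the second sequence is empty near $x$ too, and (ii) holds. Finally, the decomposition $B'_i=D_i\sqcup U_i$ commutes with regular morphisms, so (iii) follows from Theorem~\ref{genth}.\qed

\subsubsection{Theorem \ref{embth}}
We use the two operations of \cite[\S3.5.2]{Tem18}: (a) the pushforward of $\calF(Z,E|_Z)$, and (b) the sequence $\Fsnc(X,E)$. After each one, replace $X$ by the source, $E$ by its complete transform and $Z$ by its strict transform. To allow for components of $Z$ lying in $E$, we perform (a), (b), (a), (b) in this order. All four sequences are functorial, have regular centers and are empty over $X\setminus T$. It suffices to show that $E$ is snc along $Z$ after the second (a). Indeed, the last (b) then makes $E$ snc everywhere without touching a neighborhood of $Z$.

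The first (a) makes $Z$ regular. So after the first (b), $E$ is snc and $Z$ is a disjoint union of integral schemes. Fix one of them, say $Z_0$, and work on the complement of the others. Let $E^+$ consist of the components of $E$ that contain $Z_0$. The centers of the second (a) are regular and nowhere dense in the successive strict transforms of $Z_0$. When a regular center lies in all components of an snc boundary, their principal transforms are their strict transforms and again form an snc boundary. By induction, the principal transform of $E^+$ is snc and its components contain the new $Z_0$.

No other component of the new $E$ contains the integral scheme $Z_0$, so by semi-regularity these other components restrict to an snc boundary on $Z_0$. Thus at a point $z\in Z_0$, the equations coming from $E^+$ are independent in $\gtm_z/\gtm_z^2$ and vanish on $Z_0$, while the equations of the other components through $z$ are independent in the cotangent space of $Z_0$. Together they are independent in $\gtm_z/\gtm_z^2$, so $E$ is snc at $z$.\qed

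\end{document}
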